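# A one-limit Galerkin proof of the existence of dissipative solutions for magnetoviscoelastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalousek and Schlömerkemper proved that the equations of incompressible magnetoviscoelastic flow have global dissipative solutions for all finite-energy data, on bounded Lipschitz domains in two and three dimensions. Their proof uses five regularizations and three successive limits. We prove the theorem with one Galerkin approximation of the unregularized equations and one limit. The proof uses only textbook tools, and it weakens the hypothesis on the external magnetic field.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $0<T<\infty$. We consider the model of [3] without diffusion of the deformation gradient:

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=\operatorname{div}(FF^\top-\nabla M\odot\nabla M)+(\nabla H)^\top M, &\operatorname{div}u&=0,\\
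\partial_tF+u\cdot\nabla F&=\nabla u\,F, &\operatorname{div}F&=0,\\
\partial_tM+u\cdot\nabla M&=-M\times h-M\times(M\times h), &|M|&=1.
\end{aligned}\tag{1}
$$

Here $u\in\mathbb R^d$ is the velocity, $F\in\mathbb R^{d\times d}$ the deformation gradient and $M\in\mathbb R^3$ the magnetization. The external field $H$ is given, and $h=\Delta M+H$. The boundary conditions are $u=0$ and $\partial_\nu M=0$. Since $|M|=1$,

$$-M\times(M\times h)=\Delta M+|\nabla M|^2M+H-(M\cdot H)M,$$

which is how this term is written in [7].

### Previous results

Kalousek and Schlömerkemper [7, Theorem 2.1] proved that (1) has a global dissipative solution for arbitrary finite-energy data, provided that

$$H\in L^2(0,T;W^{1,2}(\Omega))\cap L^{d+2}((0,T)\times\Omega).$$

A dissipative solution satisfies the equations weakly, up to a measure in the stress that is controlled by the defect in the energy balance. Their result extends Kalousek's theorem for the viscoelastic subsystem [6], and its proof uses the penalization method of Alouges and Soyeur [2]. I know of no other proof of their theorem. A recent account of the literature on (1) is given in [10].

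Related constructions exist for other systems and other notions of solution. Lasarzik [8] approximates the Ericksen–Leslie equations by a semi-discrete scheme without penalization, and obtains solutions defined by a relative energy inequality. Energy-variational solutions are constructed for liquid crystals in [9] and for viscoelastic fluids in [1].

### What is new

We show that a single system of ordinary differential equations, with no regularizing terms, already yields a dissipative solution of (1). The two proofs compare as follows.

| Task | Proof in [7] | Proof here |
|---|---|---|
| Passage to the limit | Three successive limits | One limit |
| Unit length of $M$ | Ginzburg–Landau penalty, a cut-off and a maximum principle | The chain rule, applied to the limit |
| Equation and constraint for $F$ | Hyperviscosity $\varepsilon\Delta^3u$, diffusion of $F$, mollified data, and regularity and uniqueness for transport equations | Projected polynomials as Galerkin space |
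| Energy inequality | Strong convergence of $\nabla M$ at an intermediate level, and a cut-off argument at the boundary | An exact identity for the ODE |

Three observations make this possible.

1. The equation for $F$ sees a test function only through its curl. Projecting onto divergence-free fields does not change the curl. So a divergence-free Galerkin solution also satisfies the equation against unconstrained test functions, up to the boundary.
2. With compactly supported Galerkin velocities, the cancellations in the energy identity need only interior smoothness. This identity controls the unprojected torque $M\times h$, so the limit of the torque can be identified with smooth test functions. No boundary regularity theory is needed.
3. The approximations need not satisfy $|M|=1$, or even $|M|\le 1$. In the limit, $|M|$ is transported by the flow.

The proof also shows that $H\in L^2(0,T;L^3(\Omega))$ suffices.

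The overall method is that of Hopf [5] for the Navier–Stokes equations. For the Landau–Lifshitz equation without flow, the Galerkin scheme in Neumann eigenfunctions, with the constraint recovered in the limit, is used by Brzeźniak and Goldys [4]. The weak form of $M\times\Delta M$ goes back to Visintin [11]. The curl form of the equation for $F$ is familiar from magnetohydrodynamics and is also used in the last limit of [7].

## 2. The theorem

Put $Q=(0,T)\times\Omega$. We write $(f,g)=\int_\Omega f\cdot g$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Matrices carry the Frobenius norm, and repeated indices are summed. Our conventions are

$$
(\nabla u)_{ik}=\partial_ku_i,\qquad (\operatorname{div}F)_j=\partial_iF_{ij},\qquad (\nabla M\odot\nabla M)_{ik}=\partial_iM\cdot\partial_kM,
$$

and $(u\otimes F,\nabla\Psi)=\int_\Omega u_kF_{ij}\partial_k\Psi_{ij}$.

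Function spaces are over $\Omega$ unless stated otherwise, and we omit their target dimension. We abbreviate $L^pB=L^p(0,T;B)$, and $C_wB$ denotes the weakly continuous maps $[0,T]\to B$. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega;\mathbb R^d)$. Its closures in $L^2$ and $W^{1,2}$ are $L^2_\sigma$ and $W^{1,2}_{0,\sigma}$. Let

$$Y=\{F\in L^2(\Omega;\mathbb R^{d\times d}):\operatorname{div}F=0\}.$$

Let $\mathcal M$ be the space of matrix-valued Radon measures on $\overline\Omega$. As usual, $L^\infty\mathcal M$ consists of weak-* measurable maps and is the dual of $L^1(0,T;C(\overline\Omega))$. Finally, set

$$
S(F,M)=\nabla M\odot\nabla M-FF^\top,\qquad E=\tfrac12\big(\|u\|^2+\|F\|^2+\|\nabla M\|^2\big),
$$

and let $E_0$ be the energy of the initial data.

**Theorem.** *Let $u_0\in L^2_\sigma$, $F_0\in Y$, $M_0\in W^{1,2}$ with $|M_0|=1$ a.e., and $H\in L^2L^3$. Then there are*

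$$
u\in C_wL^2_\sigma\cap L^2W^{1,2}_{0,\sigma},\qquad F\in C_wY,\qquad M\in C_wW^{1,2},
$$

*a bounded measurable function $\mathcal D\ge0$ on $[0,T]$, and $\mathcal R\in L^\infty\mathcal M$, with the following properties.*

**(a)** *$|M|=1$ a.e. in $Q$, $\partial_tM\in L^2L^{3/2}$, and $V:=\partial_tM+u\cdot\nabla M\in L^2(Q)$.*

**(b)** *For every $t\in[0,T]$,*

$$
E(t)+\mathcal D(t)+\int_0^t\Big(\|\nabla u\|^2+\tfrac12\|V\|^2\Big)\le E_0+\int_0^t(H,\partial_tM),\tag{2}
$$

*and for almost every $t$,*

$$\|\mathcal R(t)\|_{\mathcal M}\le2\mathcal D(t).\tag{3}$$

**(c)** *For every $t\in[0,T]$, every divergence-free $\psi\in C^1_c([0,T]\times\Omega)$, every $\Psi\in C^1(\overline Q)$ and every $\xi\in W^{1,2}(Q)$,*

$$
\begin{aligned}
(u(t),\psi(t))-(u_0,\psi(0))=\int_0^t\Big[&(u,\partial_t\psi)-(u\cdot\nabla u,\psi)+(S(F,M)-\nabla u,\nabla\psi)\\
&-(H,\psi\cdot\nabla M)+\langle\mathcal R,\nabla\psi\rangle\Big],
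\end{aligned}\tag{4}
$$

$$
(F(t),\Psi(t))-(F_0,\Psi(0))=\int_0^t\Big[(F,\partial_t\Psi)+(u\otimes F,\nabla\Psi)+(\nabla u\,F,\Psi)\Big],\tag{5}
$$

$$
\begin{aligned}
(M(t),\xi(t))-(M_0,\xi(0))=\int_0^t\Big[&(M,\partial_t\xi)+\big(M\times(V-2H)-u\cdot\nabla M,\xi\big)\\
&-2(\partial_iM\times M,\partial_i\xi)\Big].
\end{aligned}\tag{6}
$$

**(d)** *$\|u(t)-u_0\|+\|F(t)-F_0\|+\|M(t)-M_0\|_{W^{1,2}}\to0$ as $t\to0^+$.*

This contains [7, Theorem 2.1]. If $H\in L^2W^{1,2}$, then $H\in L^2L^3$, and integration by parts gives $-(H,\psi\cdot\nabla M)=((\nabla H)^\top M,\psi)$. Part (a) gives $M\in W^{1,3/2}(Q)\subset W^{1,(d+2)/(d+1)}(Q)$. Integrating (3) gives the bound $\int_0^t\|\mathcal R\|_{\mathcal M}\le c\int_0^t\mathcal D$ required in [7], with $c=2$.

One misprint has been corrected. The arXiv version of [7] has $V+2H$ in (6), whereas (1) gives $V-2H$. The appendix shows that this correction is necessary.

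**Tools.** We use the Sobolev embedding $W^{1,2}\subset L^6$, the compactness of $W^{1,2}\subset L^2$, and Poincaré's inequality. Restrictions of smooth functions on the whole space are dense in $W^{1,p}(\Omega)$ and $W^{1,p}(Q)$ for $p<\infty$, and hence so are polynomials. A distributional solution of $\Delta q+\lambda q=f$, with $\lambda$ constant and $f$ smooth, is smooth in the interior. The rest is basic ODE theory, measure theory and functional analysis.

## 3. Proof

### Step 1. Integration by parts

Define

$$
b(v,F,\Psi)=\int_\Omega v_kF_{ij}\,(\partial_k\Psi_{ij}-\partial_i\Psi_{kj}).
$$

Let $v\in\mathcal V$, $F\in Y$ and $\Psi\in C^1(\Omega)$. Since $v_k\Psi_{kj}\in C_c^1(\Omega)$, we have $\int_\Omega F_{ij}\partial_i(v_k\Psi_{kj})=0$. Therefore

$$
b(v,F,\Psi)=(v\otimes F,\nabla\Psi)+(\nabla v\,F,\Psi).\tag{7}
$$

If $\Psi\in C^1(\overline\Omega)$, then (7) extends by density to all $v\in W^{1,2}_{0,\sigma}$.

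For $v\in\mathcal V$, $F\in Y\cap C^\infty(\Omega)$ and $M\in C^\infty(\Omega)$, we also have

$$
b(v,F,F)=(FF^\top,\nabla v),\qquad (v\cdot\nabla M,\Delta M)=-(\nabla M\odot\nabla M,\nabla v).\tag{8}
$$

The first identity follows from (7) and $\int_\Omega v\cdot\nabla|F|^2=0$. The second follows from one integration by parts and $\int_\Omega v\cdot\nabla|\nabla M|^2=0$. There are no boundary terms, because $v$ has compact support.

### Step 2. The Galerkin system

*Velocity.* Let $X$ be the closure of $\mathcal V$ in $C^1(\overline\Omega)$. It is separable, and by mollification it contains all divergence-free fields in $C^1_c(\Omega)$. Choose a sequence $(w_k)\subset\mathcal V$ that is dense in $X$, and put $X_n=\operatorname{span}\{w_1,\dots,w_n\}$. The union of the $X_n$ is dense in $L^2_\sigma$.

*Deformation gradient.* Let $\Pi$ be the orthogonal projection of $L^2$ onto $Y$. Let $\mathcal P_n$ be the space of matrix-valued polynomials of degree at most $n$, and put $Y_n=\Pi\mathcal P_n$. The union of the $Y_n$ is dense in $Y$.

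By definition, $Y$ is the orthogonal complement of $\{(\partial_iq_j)_{ij}:q\in W^{1,2}_0\}$. The latter space is closed, by Poincaré's inequality. So for $\Psi\in\mathcal P_n$ there is $q\in W_0^{1,2}$ with

$$
(\Pi\Psi)_{ij}=\Psi_{ij}-\partial_iq_j,\qquad \Delta q=\operatorname{div}\Psi .
$$

Thus $q$ is smooth in $\Omega$, and $Y_n\subset C^\infty(\Omega)$. Since $\partial_k\partial_iq_j=\partial_i\partial_kq_j$,

$$
b(v,F,\Pi\Psi)=b(v,F,\Psi).\tag{9}
$$

*Magnetization.* By the compactness of $W^{1,2}\subset L^2$ and the spectral theorem, $L^2(\Omega;\mathbb R)$ has an orthonormal basis of Neumann eigenfunctions $e_k\in W^{1,2}\cap C^\infty(\Omega)$. They satisfy $(\nabla e_k,\nabla f)=\lambda_k(e_k,f)$ for all $f\in W^{1,2}$, with $0=\lambda_1<\lambda_2\le\cdots\to\infty$.

Put $Z_n=(\operatorname{span}\{e_1,\dots,e_n\})^3$. Then $\Delta Z_n\subset Z_n$, and

$$
(\Delta M,\xi)=-(\nabla M,\nabla\xi)\qquad(M\in Z_n,\ \xi\in W^{1,2}).\tag{10}
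$$

Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, acting componentwise. For $f\in W^{1,2}$, the eigenfunction expansion gives $P_nf\to f$ in $W^{1,2}$ and

$$
\|f\|^2\le\|P_kf\|^2+\lambda_{k+1}^{-1}\|\nabla f\|^2.\tag{11}
$$

*The system.* We seek $(u_n,F_n,M_n):[0,T]\to X_n\times Y_n\times Z_n$. Write

$$
G_n=M_n\times(\Delta M_n+H),\qquad N_n=-u_n\cdot\nabla M_n-G_n-M_n\times G_n.
$$

We require, for all $(w,\Psi,\xi)\in X_n\times Y_n\times Z_n$,

$$
\begin{aligned}
(\partial_tu_n,w)&=\big(u_n\otimes u_n-\nabla u_n+S(F_n,M_n),\nabla w\big)-(H,w\cdot\nabla M_n),\\
(\partial_tF_n,\Psi)&=b(u_n,F_n,\Psi),\\
(\partial_tM_n,\xi)&=(N_n,\xi).
\end{aligned}\tag{12}
$$

The initial values are the $L^2$-orthogonal projections of $u_0,F_0,M_0$. They converge to the data in $L^2\times L^2\times W^{1,2}$.

All integrals in (12) are finite, by the properties above and because $Z_n\subset L^6$. In coordinates, (12) is an ODE whose right-hand side is a polynomial with coefficients in $L^2(0,T)$. By Carathéodory's theorem it has a local absolutely continuous solution, which can be continued as long as it stays bounded.

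Since $\partial_tF_n\in Y$, we have $(\partial_tF_n,\Pi\Psi)=(\partial_tF_n,\Psi)$. Together with (9), this shows that *the second equation of (12) also holds for every $\Psi\in\mathcal P_n$.*

### Step 3. The energy identity

We drop the index $n$ during the computation. With $h=\Delta M+H$ and $G=M\times h$, we have pointwise

$$
(G+M\times G)\cdot M=0,\qquad (G+M\times G)\cdot h=-|G|^2 .
$$

Neither identity requires $|M|=1$. Taking $\xi=M$ in (12) shows that $\|M(t)\|$ is constant, so $\|M(t)\|\le\|M_0\|$.

Next take $w=u$, $\Psi=F$ and $\xi=-\Delta M=H-h$. By (8) and (10),

$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}\|u\|^2&=-\|\nabla u\|^2+(\nabla M\odot\nabla M-FF^\top,\nabla u)-(H,u\cdot\nabla M),\\
\tfrac12\tfrac{d}{dt}\|F\|^2&=(FF^\top,\nabla u),\\
\tfrac12\tfrac{d}{dt}\|\nabla M\|^2&=(H,N)-\|G\|^2-(\nabla M\odot\nabla M,\nabla u)+(H,u\cdot\nabla M).
\end{aligned}
$$

Let $E_n$ be the energy of $(u_n,F_n,M_n)$. Adding the three lines gives

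$$
\frac{d}{dt}E_n+\|\nabla u_n\|^2+\|G_n\|^2=(H,N_n).\tag{13}
$$

By the Hölder, Sobolev and Poincaré inequalities,

$$
\|N_n\|_{3/2}\le\|u_n\|_6\|\nabla M_n\|+(C+\|M_n\|_6)\|G_n\|\le C(1+E_n)^{1/2}\big(\|\nabla u_n\|+\|G_n\|\big).
$$

Here and below $C$ is independent of $n$ and $t$. Hence

$$
(H,N_n)\le\tfrac12\big(\|\nabla u_n\|^2+\|G_n\|^2\big)+C\|H\|_3^2\,(1+E_n).
$$

By Gronwall's lemma, the solution exists on $[0,T]$ and

$$
\sup_{[0,T]}\big(E_n+\|M_n\|^2\big)+\int_0^T\Big(\|\nabla u_n\|^2+\|G_n\|^2+\|N_n\|_{3/2}^2\Big)\le C.\tag{14}
$$

### Step 4. Compactness

Fix $k$ and $(w,\Psi,\xi)\in X_k\times\mathcal P_k\times Z_k$. By (12) and (14), the functions $(u_n,w)$, $(F_n,\Psi)$ and $(M_n,\xi)$, for $n\ge k$, are bounded in $W^{1,2}(0,T)$. By Arzelà–Ascoli and a diagonal argument, there is one subsequence along which they converge uniformly for every such choice of test functions.

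These test functions are dense in $L^2_\sigma\times L^2\times L^2$. So (14) yields limits $u\in C_wL^2_\sigma$, $F\in C_wY$ and $M\in C_wW^{1,2}$ with

$$
(u_n,F_n,M_n)(t)\rightharpoonup(u,F,M)(t)\quad\text{in }L^2\times L^2\times W^{1,2},\quad\text{for every }t\in[0,T].\tag{15}
$$

In particular $(u,F,M)(0)=(u_0,F_0,M_0)$. By (14), $u\in L^2W^{1,2}_{0,\sigma}$, and along a further subsequence there is $G$ with

$$
(\nabla u_n,F_n,\nabla M_n,G_n)\rightharpoonup(\nabla u,F,\nabla M,G)\quad\text{in }L^2(Q).\tag{16}
$$

Let $f_n$ be $u_n-u$ or $M_n-M$. By (11) and (14),

$$
\int_0^T\|f_n\|^2\le\int_0^T\|P_kf_n\|^2+C\lambda_{k+1}^{-1}.
$$

For fixed $k$, the integral on the right tends to zero by (15) and dominated convergence. Letting $k\to\infty$ gives

$$
u_n\to u,\qquad M_n\to M\qquad\text{in }L^2(Q).\tag{17}
$$

Consequently, the product of a sequence from (17) and a sequence from (16) converges weakly in $L^1(Q)$ to the product of the limits.

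### Step 5. The magnetization

*The limit equation.* Since $G_n\cdot M_n=0$, we get $G\cdot M=0$. Also,

$$
N_n\rightharpoonup N:=-u\cdot\nabla M-G-M\times G
$$

in $L^1(Q)$, and hence in $L^2L^{3/2}$ by (14). The third equation of (12) gives $(M(t)-M_0,\xi)=\int_0^t(N,\xi)$ for $\xi\in\bigcup_kZ_k$. This union is dense in $W^{1,2}$, and therefore in $L^3$. Thus $M(t)=M_0+\int_0^tN$ in $L^{3/2}$, and

$$
\partial_tM=N\in L^2L^{3/2},\qquad V=-G-M\times G,\qquad V\cdot M=0.\tag{18}
$$

*The constraint.* For $m\in\mathbb R^3$, let

$$\beta(m)=\frac{(|m|^2-1)^2}{1+|m|^4}.$$

This function is smooth and nonnegative, and it vanishes exactly on the unit sphere. Its gradient $\beta'(m)$ is bounded and parallel to $m$. Since $M\in W^{1,3/2}(Q)$, the chain rule and (18) give

$$
\partial_t\big(\beta(M)\big)+u\cdot\nabla\big(\beta(M)\big)=\beta'(M)\cdot V=0\qquad\text{a.e. in }Q.
$$

The second term has zero integral over $\Omega$, because $u(t)\in L^2_\sigma$ and $\beta(M(t))\in W^{1,2}$. So the continuous function $t\mapsto\int_\Omega\beta(M(t))$ is constant. It vanishes at $t=0$, and hence $|M|=1$ a.e.

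From $|M|=1$ and $G\cdot M=0$ we get $|M\times G|=|G|$ and $M\times(M\times G)=-G$. Therefore (18) gives

$$
|V|^2=2|G|^2,\qquad V=M\times V-2G.\tag{19}
$$

In particular $V\in L^2(Q)$, and (a) is proved.

*The weak form.* Let $\xi\in C^\infty(\overline Q)$. At each time $\xi\times M_n\in W^{1,2}$, so (10) gives

$$
(M_n\times\Delta M_n,\xi)=(\Delta M_n,\xi\times M_n)=-(\partial_iM_n,\partial_i\xi\times M_n)=(\partial_iM_n\times M_n,\partial_i\xi).
$$

Using (16) and (17), we obtain

$$
\int_0^t(G,\xi)=\int_0^t\Big[(M\times H,\xi)+(\partial_iM\times M,\partial_i\xi)\Big].
$$

By (19), $\partial_tM=M\times V-2G-u\cdot\nabla M$. Multiply this by $\xi$, insert the last formula, and integrate by parts in time. The result is (6).

Every term of (6) is continuous in $\xi\in W^{1,2}(Q)$. Indeed, this space embeds in $C([0,T];L^2)\cap L^2L^3$, while $|M|=1$ and $u\cdot\nabla M\in L^2L^{3/2}$. By density, (6) holds for all $\xi\in W^{1,2}(Q)$.

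### Step 6. The defects and the initial data

Put $z_n=(u_n,F_n,\nabla M_n)$ and $z=(u,F,\nabla M)$, so that $E_n=\frac12\|z_n\|^2$ and $E=\frac12\|z\|^2$. Define $\mathcal D$ so that (2) is an equality:

$$
\mathcal D(t)=E_0-E(t)+\int_0^t\Big[(H,\partial_tM)-\|\nabla u\|^2-\tfrac12\|V\|^2\Big].
$$

This function is bounded and measurable. We must show that it is nonnegative and that it controls the defect in the stress.

Integrate (13) over $(0,t)$. We have $E_n(0)\to E_0$ and $N_n\rightharpoonup\partial_tM$ in $L^2L^{3/2}$. Weak lower semicontinuity and $\|G\|^2=\frac12\|V\|^2$ then give $\limsup_nE_n(t)\le E(t)+\mathcal D(t)$. Since $z_n(t)\rightharpoonup z(t)$, this says that

$$
\limsup_{n\to\infty}\|z_n(t)-z(t)\|^2\le2\mathcal D(t)\qquad\text{for every }t\in[0,T].\tag{20}
$$

In particular $\mathcal D\ge0$.

It follows from (2) that $\limsup_{t\to0^+}\|z(t)\|\le\|z(0)\|$. As $z$ is weakly continuous, $z(t)\to z(0)$ strongly in $L^2$. Also $M(t)\to M_0$ in $L^2$, since $M\in C_wW^{1,2}$ and $W^{1,2}\subset L^2$ is compact. This proves (d).

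Now let $R_n=S(F_n-F,M_n-M)$. Then

$$\|R_n(t)\|_1\le\|z_n(t)-z(t)\|^2\le C.$$

So a subsequence converges weak-* in $L^\infty\mathcal M$ to some $\mathcal R$. Let $\Phi\in C(\overline\Omega)$ with $|\Phi|\le1$, and let $I\subset(0,T)$ be an interval. By (20) and Fatou's lemma for uniformly bounded functions,

$$
\int_I\langle\mathcal R,\Phi\rangle\le\limsup_{n\to\infty}\int_I\|z_n-z\|^2\le2\int_I\mathcal D .
$$

Thus $\langle\mathcal R(t),\Phi\rangle\le2\mathcal D(t)$ for a.e. $t$. Taking the supremum over a countable dense set of such $\Phi$ gives (3). This proves (b).

Since $S$ is quadratic, $S(F_n,M_n)-S(F,M)-R_n$ is a sum of products of a fixed function in $L^2(Q)$ and a sequence tending weakly to zero in $L^2(Q)$. Hence

$$
\int_I\big(S(F_n,M_n),\Phi\big)\to\int_I\Big[\big(S(F,M),\Phi\big)+\langle\mathcal R,\Phi\rangle\Big]\qquad\text{for all }\Phi\in C(\overline\Omega).\tag{21}
$$

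### Step 7. The equations for $u$ and $F$

Fix $w\in X_k$ and $\Psi\in\mathcal P_k$. Integrate the first two equations of (12) over $(s,t)$ and let $n\to\infty$. By (15)–(17) and (21),

$$
\begin{aligned}
(u(t)-u(s),w)&=\int_s^t\Big[\big(u\otimes u-\nabla u+S(F,M),\nabla w\big)+\langle\mathcal R,\nabla w\rangle-(H,w\cdot\nabla M)\Big],\\
(F(t)-F(s),\Psi)&=\int_s^tb(u,F,\Psi).
\end{aligned}
$$

Both identities have the form

$$
(y(t)-y(s),\phi)=\int_s^t\ell_\tau(\phi)\,d\tau,\qquad|\ell_\tau(\phi)|\le g(\tau)\|\phi\|_B,
$$

with $\ell_\tau$ linear and $g\in L^1(0,T)$. In the first, $B=X$. In the second, $B=W^{1,3}$, because $|b(u,F,\Psi)|\le2\|u\|_6\|F\|\,\|\nabla\Psi\|_3$. By density, the identities hold for all $\phi\in B$.

Now let $\phi\in C([0,T];B)\cap C^1([0,T];L^2)$. This class includes the test functions $\psi$ and $\Psi$ in (c). For a partition $0=t_0<\dots<t_m=t$, telescoping gives

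$$
(y(t),\phi(t))-(y(0),\phi(0))=\sum_{j=1}^{m}\int_{t_{j-1}}^{t_j}\Big[\ell_\tau(\phi(t_{j-1}))+\big(y(t_j),\partial_t\phi(\tau)\big)\Big]d\tau .
$$

Let the mesh tend to zero. By the weak continuity of $y$ and dominated convergence, the right-hand side tends to

$$\int_0^t\Big[\ell_\tau(\phi(\tau))+\big(y(\tau),\partial_t\phi(\tau)\big)\Big]d\tau.$$

For $y=u$ this gives (4), since $(u\otimes u,\nabla\psi)=-(u\cdot\nabla u,\psi)$. For $y=F$ it gives (5), by (7). This proves (c) and completes the proof of the theorem. ∎

## Appendix. The sign of $H$ in (6)

This appendix is not used in the proof. For $|M|=1$, the third equation of (1) is equivalent to

$$V=M\times V-2M\times(\Delta M+H),$$

whose weak form is (6). We show that if $V-2H$ is replaced by $V+2H$ in (6), then solutions need not exist.

Take $u_0=0$, $F_0=0$, $M_0=(0,0,1)$ and $H=(1,0,0)$, so that $E_0=0$. Suppose there is a solution with the changed sign. Since $\int_\Omega u\cdot\nabla M=0$,

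$$
a(t):=\int_\Omega(M(t)-M_0)=\int_0^t\!\int_\Omega V .
$$

The energy inequality gives, for a.e. $t$,

$$
\tfrac12\int_0^t\|V\|^2\le a_1(t)\le\Big(t|\Omega|\int_0^t\|V\|^2\Big)^{1/2}.
$$

By continuity this holds for all $t$. Hence $a_1\ge0$ and $\int_0^t\|V\|^2=O(t)$. The changed identity with constant test functions, together with (d), gives

$$
a(t)=\int_0^t\!\int_\Omega M\times(V+2H)=M_0\times a(t)+2t|\Omega|\,M_0\times H+o(t).
$$

The first two components read $a_1=-a_2+o(t)$ and $a_2=a_1+2t|\Omega|+o(t)$. So $a_1(t)=-t|\Omega|+o(t)$, which contradicts $a_1\ge0$.
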